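\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\br}{\bar\rho}

\title[Euler equations with time-dependent damping]
{A short proof of $L^1$-convergence to the generalized Barenblatt solution for damped compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 76S05, 35K65.}
\keywords{Compressible Euler equations, time-dependent damping, generalized Barenblatt solution, entropy solution, convergence rates.}

\begin{document}

\begin{abstract}
Geng, Huang and Wu proved that finite-mass $L^\infty$ entropy solutions of the isentropic Euler equations with damping $-(1+t)^{-\lambda}\rho u$ approach the generalized Barenblatt solution, with explicit rates in $L^{\gamma+1}$ and $L^1$. Their proof uses two entropies and an iteration of weighted estimates. We obtain the same rates from one entropy and one Lyapunov functional, without iteration. The functional gives the decay in a time-averaged form, and the monotonicity of the total entropy converts this into decay at each time. The argument covers all $\gamma>1$ and $0\le\lambda<1$.
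\end{abstract}

\maketitle

\section{Introduction}

We study a polytropic gas subject to a friction which weakens in time,
\begin{equation}\label{euler}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+\kappa\rho^\gamma)_x=-(1+t)^{-\lambda}\rho u,
\end{cases}
\end{equation}
starting from data of finite mass,
\begin{equation}\label{data}
(\rho,u)(x,0)=(\rho_0,u_0)(x),\qquad \rho_0\ge0,\qquad \int_\R\rho_0\,dx=M\in(0,\infty).
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $m=\rho u$ the momentum. The parameters are $\gamma>1$, $\kappa=\frac{(\gamma-1)^2}{4\gamma}$ and $0\le\lambda<1$. Dropping the inertial terms in \eqref{euler} leaves a porous medium equation and Darcy's law,
\begin{equation}\label{pme}
\br_t=\kappa(1+t)^\lambda(\br^\gamma)_{xx},\qquad \bar m=-\kappa(1+t)^\lambda(\br^\gamma)_x .
\end{equation}
The self-similar solution $\br$ of mass $M$, recalled in Section 2, is the generalized Barenblatt solution.

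For $\lambda=0$, Hsiao and Liu \cite{HL} justified Darcy's law for small solutions away from vacuum, and Liu \cite{Liu} found particular solutions of finite mass which approach the Barenblatt solution. Large entropy solutions of finite mass were treated by Huang, Marcati and Pan \cite{HMP}. Huang, Pan and Wang \cite{HPW} obtained a rate in $L^1$ for $1<\gamma<3$, and faster rates were later found in \cite{GH,LX1}.

For $0<\lambda<1$ and $1<\gamma<3$, rates in $L^{\gamma+1}$ and $L^1$ are due to Geng, Huang and Wu \cite{GHW}. They combine the mechanical energy, a higher-order entropy and a relative entropy inequality, and improve the time weights by iteration. Luo and Xiao \cite{LX2} extended this iteration to all $\gamma>1$ and $0\le\lambda<1$, with the friction coefficient normalized differently. By a further energy estimate they also multiplied the $L^1$ exponent by $\frac{2\gamma}{\gamma+1}$. Our purpose is to give a short, self-contained proof of the theorem of \cite{GHW}. We do not recover the additional gain of \cite{LX2}.

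\begin{definition}\label{def}
A pair $(\rho,m)$, $m=\rho u$, is an $L^\infty$ entropy solution of \eqref{euler}, \eqref{data} if $\rho\ge0$, $(\rho,u)\in L^\infty(\R\times[0,T])$ for each $T>0$, the Cauchy problem is satisfied in the weak sense, and
\begin{equation}\label{entropy}
\eta_t+q_x+(1+t)^{-\lambda}m\eta_m\le0\quad\text{in }\mathcal D'(\R\times(0,\infty))
\end{equation}
for every convex weak entropy $\eta(\rho,m)$ with flux $q(\rho,m)$.
\end{definition}

This is the class in which \cite{GHW} works; see Theorem 3.1 there for the boundedness of $(\rho,u)$. As usual, we take the representative of $(\rho,m)$ which is weak-$*$ continuous in time, and set $u=0$ at vacuum.

The following statement contains \cite[Theorem 1.1]{GHW}.

\begin{theorem}\label{main}
Let $\gamma>1$, $0\le\lambda<1$, $\rho_0\in L^1(\R)\cap L^\infty(\R)$ and $u_0\in L^\infty(\R)$. Let $(\rho,m)$ be an $L^\infty$ entropy solution of \eqref{euler}, \eqref{data}, let $\br$ be the generalized Barenblatt solution of mass $M$, and put
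\[
y(x,t)=-\int_{-\infty}^x(\rho-\br)(x',t)\,dx'.
\]
Assume $y(\cdot,0)\in L^2(\R)$. Then for each $\varepsilon>0$ there is $C$ such that, for all $t>0$,
\begin{align}
\|(\rho-\br)(\cdot,t)\|_{L^{\gamma+1}}^{\gamma+1}&\le C(1+t)^{-\mu+\varepsilon},\label{rate1}\\
\|(\rho-\br)(\cdot,t)\|_{L^1}&\le C(1+t)^{-\alpha+\varepsilon},\label{rate2}
\end{align}
where
\[
(\mu,\alpha)=
\begin{cases}
\Big(1+\lambda-\frac{\lambda+1}{2(\gamma+1)},\ \frac{\lambda+1}{4(\gamma+1)}\Big),&0\le\lambda\le\frac{\gamma}{\gamma+2},\\[6pt]
\Big(\frac32+\frac\lambda2-\frac{\lambda+1}{\gamma+1},\ \frac{1-\lambda}{4}\Big),&\frac{\gamma}{\gamma+2}\le\lambda<1.
\end{cases}
\]
If $\lambda\ne\frac{\gamma}{\gamma+2}$, then \eqref{rate1} also holds with $\varepsilon=0$.
\end{theorem}

\begin{remark}
We use \eqref{entropy} for a single entropy, and we need no bound on $(\rho,u)$ which is uniform in time. The only quoted result is the Lions--Perthame--Tadmor formula \eqref{LPT}.
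\end{remark}

Let us describe the proof. As in \cite{HMP,HPW,GHW}, we test the momentum equation with $y$. As in \cite{HPW,GHW}, we use the entropy $\eta$ whose density part is $\rho^{\gamma+1}$. The final passage to $L^1$ also follows \cite{HPW}. The simplification comes from three changes.

First, testing with $y$ produces the term $\int\br\rho u^2dx$, which \cite{GHW} handles through weighted estimates of the mechanical energy. We bound its integrand pointwise by the dissipation already available from $y$ and $\eta$; see \eqref{key}. The mechanical energy is then unnecessary.

Second, we use the full weight $(1+t)^\lambda y$ at once, and allow the resulting Lyapunov functional to grow. The iteration in \cite{GHW} raises this weight step by step while keeping the functional bounded. Here one application of Gronwall's inequality suffices.

Third, we never differentiate the relative entropy. Up to an explicit power of $1+t$ and a term controlled by $\|y\|_{L^2}$, it equals $\int\eta\,dx$, which is nonincreasing. Its value at time $t$ is therefore controlled by its mean over a short interval ending at $t$. This kind of averaging is a classical device for monotone functions in Tauberian theory; see \cite{Kor}.

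Section 2 records the facts needed about $\br$, and Section 3 contains the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R)$. Integrals in $x$ are over $\R$ unless a domain is shown. The positive constants $c$ and $C$ are independent of $x$ and $t$, and $C_T$ denotes a bound valid up to time $T$. \emph{In Sections 2 and 3 we write $t$ in place of $1+t$.} Thus the data are given at $t=1$ and the friction coefficient is $t^{-\lambda}$.

\section{Generalized Barenblatt Solutions}

Set
\begin{equation}\label{s}
s=\frac{\lambda+1}{\gamma+1},\qquad\text{so that}\qquad \gamma s=1+\lambda-s.
\end{equation}
The generalized Barenblatt solution (see \cite{Bar} for $\lambda=0$, and \cite{GHW}) is
\begin{equation}\label{bar}
\br=t^{-s}f(\xi),\qquad \xi=xt^{-s},\qquad f(\xi)=(A-B\xi^2)_+^{\frac1{\gamma-1}},
\end{equation}
where $B=\frac{s(\gamma-1)}{2\kappa\gamma}$ and $A>0$ is fixed by $\int f\,d\xi=M$. We put $\bar m=st^{-1}\xi f(\xi)$.

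\begin{lemma}\label{lem:bar}
The function $\br^\gamma$ is $C^1$, and in the sense of distributions
\begin{equation}\label{darcy}
\br_t+\bar m_x=0,\qquad \kappa(\br^\gamma)_x=-t^{-\lambda}\bar m .
\end{equation}
Moreover, with $c_0=\int f^{\gamma+1}d\xi$,
\begin{equation}\label{barest}
\int\br^{\gamma+1}dx=c_0t^{-\gamma s},\qquad \|\bar m\|^2\le Ct^{s-2},\qquad \|(\br^\gamma)_x\|\le Ct^{-\gamma s-s/2}.
\end{equation}
\end{lemma}

\begin{proof}
The primitive $\int_{-\infty}^{xt^{-s}}f\,d\xi$ has $x$-derivative $\br$ and $t$-derivative $-\bar m$, which gives the first equation. The second follows from $\kappa(f^\gamma)'=-s\xi f$ and \eqref{s}. The change of variables $x=t^s\xi$ gives \eqref{barest}.
\end{proof}

\section{$L^1$ Convergence Estimates}

Throughout this section the hypotheses of Theorem \ref{main} are in force.

\subsection{Basic energy estimates}

Let $\theta=\frac{\gamma-1}2$ and $l=\frac{3-\gamma}{2(\gamma-1)}>-1$. Lions, Perthame and Tadmor \cite{LPT} showed that, for every convex $g\in C^2(\R)$,
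\begin{equation}\label{LPT}
\begin{aligned}
\eta&=\rho\int_{-1}^1g(u+z\rho^\theta)(1-z^2)^l\,dz,\\
q&=\rho\int_{-1}^1(u+\theta z\rho^\theta)\,g(u+z\rho^\theta)(1-z^2)^l\,dz
\end{aligned}
\end{equation}
is a weak entropy pair, with $\eta$ convex in $(\rho,m)$. We take $g(v)=c_\gamma|v|^r$, where $r=\frac{2\gamma}{\gamma-1}>2$. Since $\theta r=\gamma$, we can choose $c_\gamma>0$ so that $\eta(\rho,0)=\rho^{\gamma+1}$. Define
\[
P=\rho^{\gamma+1}-\br^{\gamma+1}-(\gamma+1)\br^\gamma(\rho-\br).
\]
We begin with the pointwise inequalities. The bounds \eqref{P} are variants of those in \cite{HMP,HPW}.

\begin{lemma}\label{lem:point}
For all $\rho,\br\ge0$, $u\in\R$ and $\nu>0$,
\begin{gather}
c\,(m^2+\rho|u|^r)\le\eta-\rho^{\gamma+1}\le m\eta_m,\label{eta}\\
\max\big\{|\rho-\br|^{\gamma+1},\ \br^{\gamma-1}(\rho-\br)^2\big\}\le P\le(\gamma+1)(\rho^\gamma-\br^\gamma)(\rho-\br),\label{P}\\
\br\rho u^2\le\nu P+C_\nu(\eta-\rho^{\gamma+1}).\label{key}
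\end{gather}
\end{lemma}

\begin{proof}
Write $\eta=\rho\Psi(u,\rho^\theta)$, where $\Psi(u,a)=c_\gamma\int_{-1}^1|u+za|^r(1-z^2)^ldz$. The function $\Psi_{uu}$ is continuous, homogeneous of degree $r-2$, and positive away from the origin. As $\theta(r-2)=1$, it follows that
\[
\Psi_{uu}(u,\rho^\theta)\ge c\,(\rho+|u|^{r-2}).
\]
Since $\Psi$ is even in $u$, we have $\Psi_u(0,a)=0$, and two integrations in $u$ give the lower bound in \eqref{eta}. The upper bound is the convexity inequality $\Psi(u,a)-\Psi(0,a)\le u\Psi_u(u,a)$.

Next, $P=(\gamma+1)\int_{\br}^{\rho}(z^\gamma-\br^\gamma)\,dz$. The integrand is increasing, which gives the upper bound in \eqref{P}. The lower bounds follow by integrating
\[
|z^\gamma-\br^\gamma|\ge\max\{z,\br\}^{\gamma-1}|z-\br|\ge\max\big\{|z-\br|^\gamma,\ \br^{\gamma-1}|z-\br|\big\},\qquad z\ge0.
\]

Finally, if $\br\le2\rho$, then $\br\rho u^2\le2m^2$. If $\br>2\rho$, then $\rho\br^\gamma\le2^\gamma|\rho-\br|^{\gamma+1}$, and Young's inequality with the conjugate exponents $\gamma$ and $r/2$ gives
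\[
\br\rho u^2\le\rho\big(2^{-\gamma}\nu\br^\gamma+C_\nu|u|^r\big)\le\nu|\rho-\br|^{\gamma+1}+C_\nu\rho|u|^r .
\]
In both cases \eqref{key} follows from \eqref{eta} and \eqref{P}.
\end{proof}

We shall work with the nonnegative functions of time
\[
E=\int\eta\,dx,\qquad K=\int(\eta-\rho^{\gamma+1})\,dx,\qquad Q=\int P\,dx,\qquad G=Q+K.
\]
Here $G$ is the relative entropy used in \cite{HPW,GHW}. Since $\rho^{\gamma+1}\le2^\gamma(|\rho-\br|^{\gamma+1}+\br^{\gamma+1})$, Lemma \ref{lem:point} and \eqref{barest} give
\begin{equation}\label{compare}
c\|m\|^2\le K\le E\le C(G+t^{-\gamma s}).
\end{equation}
The next lemma contains everything we need from the equations.

\begin{lemma}\label{lem:evol}
We have $\int\rho\,dx=M$ for all $t\ge1$. The functions $E$ and $G$ are bounded on bounded time intervals, and $t\mapsto y(\cdot,t)\in L^2(\R)$ is locally Lipschitz. In $\mathcal D'(1,\infty)$,
\begin{gather}
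E'+t^{-\lambda}K\le0,\label{dE}\\
\frac{t^{-\lambda}}2\frac{d}{dt}\|y\|^2+\frac d{dt}\int my\,dx+\frac{\kappa}{\gamma+1}Q\le\int(\br\rho u^2-m\bar m)\,dx.\label{dy}
\end{gather}
\end{lemma}

\begin{proof}
Fix $T>1$ and let $1\le t\le T$. Test the mass equation with $\phi_R=\exp(-\sqrt{1+x^2}/R)$, which is allowed because $\rho$ and $m$ are bounded. Since $|m|\le C_T\rho$ and $|\phi_R'|\le\phi_R/R$,
\[
\Big|\frac d{dt}\int\rho\phi_R\,dx\Big|\le\frac{C_T}R\int\rho\phi_R\,dx .
\]
Integrating and letting $R\to\infty$ gives $\int\rho\,dx=M$.

The functions $\eta$, $|q|$ and $m\eta_m$ are at most $C_T\rho$, so they belong to $L^\infty(1,T;L^1)$. In particular $E$ and $G$ are bounded on $[1,T]$. Testing \eqref{entropy} with spatial cutoffs increasing to $1$, and using \eqref{eta}, we obtain \eqref{dE}.

The function $y(\cdot,1)+\int_1^t(m-\bar m)\,d\tau$ lies in $L^2$, and by the two mass equations its $x$-derivative is $\br-\rho\in L^2$. It therefore vanishes at $-\infty$ and equals $y$. Thus
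\[
y_t=m-\bar m,\qquad y_x=\br-\rho .
\]
By \eqref{darcy}, the momentum equation reads
\[
m_t+\Pi_x+t^{-\lambda}y_t=0,\qquad \Pi=\rho u^2+\kappa(\rho^\gamma-\br^\gamma).
\]
All of $m,\Pi,y,y_t,y_x$ belong to $L^\infty(1,T;L^2)$. We may therefore mollify this equation in $x$, multiply by $y$, integrate, and remove the mollification. The result is
\[
t^{-\lambda}\int yy_t\,dx+\frac d{dt}\int my\,dx=\int(my_t+\Pi y_x)\,dx .
\]
The terms $m^2$ cancel in the last integrand, leaving
\[
my_t+\Pi y_x=\br\rho u^2-m\bar m-\kappa(\rho^\gamma-\br^\gamma)(\rho-\br).
\]
Now \eqref{dy} follows from \eqref{P}.
\end{proof}

Put $\delta_0=\frac12\min\{s,1-\lambda\}$. Observe that $s\le1-\lambda$ exactly when $\lambda\le\frac\gamma{\gamma+2}$, so the exponents in Theorem \ref{main} are
\begin{equation}\label{exponents}
\mu=\gamma s+\delta_0,\qquad\alpha=\delta_0/2 .
\end{equation}
From now on we fix $\delta\in(0,\delta_0]$, with $\delta<\delta_0$ if $\lambda=\frac\gamma{\gamma+2}$, that is, if $\lambda+s=1$. Since $s-2\delta_0=\max\{0,\lambda+s-1\}$, we have
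\begin{equation}\label{delta}
1+\int_1^t\tau^{\lambda+s-2}\,d\tau\le Ct^{s-2\delta},\qquad t\ge1.
\end{equation}

\begin{lemma}\label{lem:lyap}
For all $t\ge1$,
\begin{equation}\label{basic}
\|y(\cdot,t)\|^2+\int_1^t\tau^\lambda G(\tau)\,d\tau\le Ct^{s-2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
For a constant $N\ge1$, set
\[
L=\frac12\|y\|^2+t^\lambda\int my\,dx+Nt^{2\lambda}E .
\]
We have $t^\lambda|\int my\,dx|\le\frac14\|y\|^2+t^{2\lambda}\|m\|^2$. Hence, by \eqref{compare}, $L\ge\frac14\|y\|^2$ once $N$ is large.

Let $\nu=\frac{\kappa}{3(\gamma+1)}$. By \eqref{dE} and \eqref{dy}, in the sense of distributions,
\[
t^{-\lambda}L'+3\nu Q+NK\le\int\br\rho u^2dx-\int m\bar m\,dx+\frac\lambda t\int my\,dx+2\lambda Nt^{\lambda-1}E .
\]
Using \eqref{key}, \eqref{compare}, \eqref{barest} and the identity $\lambda-1-\gamma s=s-2$, we bound the four terms on the right as follows:
\begin{align*}
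\int\br\rho u^2dx&\le\nu Q+CK,&
\Big|\int m\bar m\,dx\Big|&\le CK+Ct^{s-2},\\
\frac\lambda t\Big|\int my\,dx\Big|&\le CK+t^{-2}\|y\|^2,&
t^{\lambda-1}E&\le Ct^{\lambda-1}G+Ct^{s-2}.
\end{align*}
Thus there is $C_0$, independent of $N$, such that
\[
t^{-\lambda}L'+2\nu Q+(N-C_0)K\le C_0Nt^{\lambda-1}G+t^{-2}\|y\|^2+C_0Nt^{s-2}.
\]
Fix $N\ge C_0+2\nu$ large enough that $L\ge\frac14\|y\|^2$. Since $\lambda<1$, there is $t_0\geq1$ with $C_0Nt_0^{\lambda-1}\le\nu$. On $(t_0,\infty)$ we then have
\[
L'+\nu t^\lambda G\le4t^{\lambda-2}L+Ct^{\lambda+s-2}.
\]
Multiply by $\exp(-4\int_1^t\tau^{\lambda-2}d\tau)$, which stays between $e^{-4/(1-\lambda)}$ and $1$, and integrate. As $L$ and $G$ are bounded on bounded intervals, we obtain
\[
L(t)+\int_1^t\tau^\lambda G\,d\tau\le C\Big(1+\int_1^t\tau^{\lambda+s-2}d\tau\Big)\quad\text{for a.e. }t\ge1 .
\]
Together with \eqref{delta} and the continuity of $\|y(\cdot,t)\|$, this proves \eqref{basic}.
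\end{proof}

\subsection{Decay rate of $\|\rho-\br\|_{L^{\gamma+1}}$}

We now remove the time integral in \eqref{basic}. From \eqref{dE} we use only that $E$ is nonincreasing outside a null set of times.

\begin{lemma}\label{lem:G}
For a.e. $t\ge1$,
\begin{equation}\label{Gdecay}
\|(\rho-\br)(\cdot,t)\|_{L^{\gamma+1}}^{\gamma+1}\le G(t)\le Ct^{-\gamma s-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is contained in \eqref{P}. By the definition of $P$ and an integration by parts,
\[
E-G-c_0t^{-\gamma s}=(\gamma+1)\int\br^\gamma(\rho-\br)\,dx=(\gamma+1)\int(\br^\gamma)_x\,y\,dx .
\]
Hence \eqref{barest} and \eqref{basic} give
\begin{equation}\label{EG}
\big|E(t)-G(t)-c_0t^{-\gamma s}\big|\le Ct^{-\gamma s-s/2}\,t^{s/2-\delta}=Ct^{-\gamma s-\delta}.
\end{equation}
Since $G$ is bounded on $[1,2]$, we may assume $t\ge2$. Put $h=\frac12t^{1-\delta}\le t/2$. For a.e. $t$ and a.e. $\tau\in[t-h,t]$ we have $E(t)\le E(\tau)$. Applying \eqref{EG} at both times, we find
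\[
G(t)\le G(\tau)+c_0(\tau^{-\gamma s}-t^{-\gamma s})+Ct^{-\gamma s-\delta}\le G(\tau)+Ct^{-\gamma s-\delta},
\]
because $\tau^{-\gamma s}-t^{-\gamma s}\le Cht^{-\gamma s-1}$. Averaging over $\tau$ and using \eqref{basic} yields
\[
G(t)\le\frac{C}{ht^\lambda}\int_{t-h}^t\tau^\lambda G\,d\tau+Ct^{-\gamma s-\delta}
\le Ct^{s-1-\lambda-\delta}+Ct^{-\gamma s-\delta}.
\]
The last two exponents agree by \eqref{s}, and \eqref{Gdecay} follows.
\end{proof}

\subsection{Decay rate of $\|\rho-\br\|_{L^1}$}

As in \cite{HPW}, we separate a thin layer at the edge of the support of $\br$.

\begin{lemma}\label{lem:L1}
For a.e. $t\ge1$,
\begin{equation}\label{L1decay}
\|(\rho-\br)(\cdot,t)\|_{L^1}\le Ct^{-\delta/2}\sqrt{\ln(1+t)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=\{x:A-B\xi^2>t^{-\delta}\}$. The set of $\xi$ with $0<A-B\xi^2\le t^{-\delta}$ has measure at most $Ct^{-\delta}$. Therefore \eqref{bar} gives
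\[
\int_{\R\setminus\Omega}\br\,dx\le Ct^{-\delta},\qquad
\int_\Omega\br^{1-\gamma}dx=t^{\gamma s}\int_{A-B\xi^2>t^{-\delta}}\frac{d\xi}{A-B\xi^2}\le Ct^{\gamma s}\ln(1+t).
\]
The densities $\rho$ and $\br$ have the same mass, and $(\br-\rho)_+\le\br$. By the Cauchy--Schwarz inequality, \eqref{P} and \eqref{Gdecay},
\begin{align*}
\frac12\|\rho-\br\|_{L^1}=\int(\br-\rho)_+\,dx
&\le Q^{1/2}\Big(\int_\Omega\br^{1-\gamma}dx\Big)^{1/2}+\int_{\R\setminus\Omega}\br\,dx\\
&\le Ct^{-\delta/2}\sqrt{\ln(1+t)}+Ct^{-\delta}.
\end{align*}
This proves \eqref{L1decay}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The map $t\mapsto(\rho-\br)(\cdot,t)$ is weak-$*$ continuous, so its $L^{\gamma+1}$ and $L^1$ norms are lower semicontinuous in $t$. The bounds on these norms in Lemmas \ref{lem:G} and \ref{lem:L1} therefore hold for every $t\ge1$. Choose $\delta\in(0,\delta_0)$ with $\delta>\delta_0-\varepsilon$ and return to the original time variable. In view of \eqref{exponents}, we obtain \eqref{rate1} and \eqref{rate2}. If $\lambda\ne\frac\gamma{\gamma+2}$, the choice $\delta=\delta_0$ is allowed and gives \eqref{rate1} with $\varepsilon=0$.
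\end{proof}

\end{document}
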